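\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{{\mathbf{1}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[subsection]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\title{An elementary proof that $C_2$-cofinite vertex algebras are lisse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, by conjugating a single operator, of Arakawa's
theorem that a finitely strongly generated vertex algebra is
$C_2$-cofinite exactly when its singular support has dimension zero.
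We also prove the version for modules over a conformal vertex algebra,
where we fill a gap in the original argument.
\end{abstract}

\maketitle

\section{Introduction}
This note gives a direct passage between two ways of saying that a
vertex algebra $V$ is small.

The first is Zhu's {\em $C_2$-cofiniteness} \cite{Zhu96}, which asks
that the algebra $R_V=V/C_2(V)$ be finite-dimensional. The second asks
that the singular support $SS(V)$ have dimension zero, in which case $V$
is called {\em lisse}. It originates in the work of Beilinson, Feigin and
Mazur \cite{BFM} on the Virasoro algebra. Arakawa \cite{Ara12} extended
it to vertex algebras by means of the filtration of Li \cite{Li05}, and
proved that the two conditions agree when $V$ is finitely strongly
generated and non-negatively graded.

The proof in \cite{Ara12} is also the one in the later accounts known to
us (see \cite[Theorem 3.19]{Ara17} and \cite[\S 1]{AraLin18}). It uses
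Li's theorems that $\gr V$ is a commutative differential algebra and is
generated by $R_V$. These embed $SS(V)$ in the infinite jet scheme of
$\Spec R_V$, and one concludes from the fact that the jet schemes of a
zero-dimensional scheme are zero-dimensional.

We use instead only the operators $a_n$ that the modes $a_{(-n-1)}$
induce on the vector space $\gr V$. They commute, and
\begin{align*}
 \sum_{n\geq 0}a_nz^n=e^{zT}a_0e^{-zT}.
\end{align*}
If $V$ is $C_2$-cofinite, then $a_0$ satisfies a polynomial equation
over $\C$. Its conjugate satisfies the same equation, and is therefore a
constant modulo every prime ideal. This is the whole proof
(Theorem \ref{Th:main}). It needs no product or Poisson structure on
$\gr V$, no estimate for the modes $a_{(n)}$ with $n\geq 0$, no jet
schemes and no grading on $V$.

The last step of this proof is the elementary fact that also underlies
the statement on jet schemes, so the saving lies in reaching it straight
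from the definitions. The device of exponentiating a derivation and
showing that the result is constant on the spectrum is that of Singer
and Wermer \cite{SinWer55}. Compare also Jacobson's lemma on nilpotent
commutators \cite{Jac35}.

\smallskip

Arakawa also states the equivalence for finitely strongly generated
modules $M$ over a conformal vertex algebra
\cite[Theorem 3.3.4]{Ara12}. His argument covers the modules for which
$\gr M$ has a translation operator, and our short proof applies to these
unchanged. However, the assertion \cite[Lemma 3.1.2]{Ara12} that a
conformal vector always provides such an operator fails, already for
$\widehat{\mathfrak{sl}}_2$ at level one (\S\ref{sub:example}). The
theorem itself is true. We prove it in full (Theorem \ref{Th:modules})
by adding a trace argument, which plays no part in
Theorem \ref{Th:main}.

\subsection*{Notation}
All vector spaces are over $\C$. A commutative ring, or its spectrum, is
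{\em zero-dimensional} if all its prime ideals are maximal. Statements
of \cite{Ara12,Ara17} are numbered as in the arXiv versions.

\section{Commutative algebras associated with modules}

\subsection{Vertex algebras and their modes}
Let $V$ be a vertex algebra with vacuum $\1$ and translation operator
$T$, and let $M$ be a $V$-module (see e.g.\ \cite{LepLi04}). We write
\begin{align*}
 a[n]=a_{(-n-1)}\qquad (a\in V,\ n\in\Z_{\geq 0}),
\end{align*}
and from now on the word {\em mode} refers to these operators. The
commutator formula on $M$ reads
\begin{align}
 \bigl[a[k],b[n]\bigr]
 =\sum_{j\geq 0}\binom{-k-1}{j}(a_{(j)}b)[k+n+j+1].
 \label{eq:comm}
\end{align}
We also have $(Ta)[n]=(n+1)a[n+1]$ on $M$. On $V$ itself, $Ta=a[1]\1$ and
\begin{align}
 \bigl[T,a[n]\bigr]=(n+1)a[n+1].
 \label{eq:T}
\end{align}

Let $C_2(M)$ be the sum of the spaces $a[1]M$, or equivalently of the
spaces $a[n]M$ with $n\geq 1$. Recall that the operators $a[0]$ make
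$R_V=V/C_2(V)$ a commutative algebra and $M/C_2(M)$ a module over it
\cite{Zhu96,Li05}. One calls $M$ {\em $C_2$-cofinite} if $M/C_2(M)$ is
finite-dimensional, and {\em finitely strongly generated} if $M/C_2(M)$
is a finitely generated $R_V$-module.

The vertex algebra $V$ is {\em finitely strongly generated} if, for some
finite subset $S$, it is spanned by the monomials
\begin{align}
 x^1[n_1]\cdots x^r[n_r]\1\qquad (r\geq 0,\ x^i\in S).
 \label{eq:monomial}
\end{align}
In this case the image of $S$ generates the algebra $R_V$.

\subsection{Li filtration}
For $p\in\R$, let $F^pM$ be the span of the vectors
\begin{align}
 a^1[n_1]\cdots a^r[n_r]m\qquad
 (r\geq 0,\ a^i\in V,\ m\in M,\ n_1+\dots+n_r\geq p).
 \label{eq:F}
\end{align}
This is the filtration of \cite{Li05}, with real indices allowed for
later convenience. Put $\gr M=\bigoplus_{p\in\Z_{\geq 0}}F^pM/F^{p+1}M$.
By definition $a[n]F^pM\subset F^{p+n}M$, so $a[n]$ induces an operator
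$a_n$ of degree $n$ on $\gr M$. Let
\begin{align*}
 A_M=\bigoplus_{n\geq 0}A_M^n\subset \End(\gr M)
\end{align*}
be the graded algebra generated by all the $a_n$. Its degree zero part
$A_M^0$ is both a subalgebra and a quotient of $A_M$.

\begin{Lem}\label{Lem:A}
The algebra $A_M$ is commutative, and $A_M^0$ is isomorphic to the image
of $R_V$ in $\End(M/C_2(M))$. In particular $A_V^0\cong R_V$.
\end{Lem}
\begin{proof}
The right-hand side of \eqref{eq:comm} maps $F^pM$ into
$F^{p+k+n+1}M$, so $a_k$ and $b_n$ commute. By \eqref{eq:comm} again,
all modes preserve $C_2(M)$, whence $F^1M=C_2(M)$. By \eqref{eq:F}, the
subspace $M/C_2(M)=F^0M/F^1M$ generates $\gr M$ over $A_M$. As $A_M$ is
commutative, $A_M^0$ therefore acts faithfully on this subspace, where
its generators $a_0$ act as the elements of $R_V$ do.
\end{proof}

\section{Singular supports of vertex algebras and their modules}
From now on $V$ is finitely strongly generated.

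\subsection{Lisse vertex algebras}
The {\em singular support} of a finitely strongly generated $V$-module
$M$ is
\begin{align*}
 SS(M)=\Spec A_M,
\end{align*}
and $M$ is {\em lisse} if $SS(M)$ is zero-dimensional.

This is the definition of \cite[\S 3.3]{Ara12}. There $SS(M)$ is cut out
by the annihilator of $\gr M$ in the jet algebra $(R_V)_\infty$, where
any good filtration may be used, for instance $F$. The jet algebra is
generated by the elements $T^n\bar a/n!$ with $\bar a\in R_V$, and these
act on $\gr M$ as $a_n$. Its quotient by the annihilator is thus $A_M$.

\begin{Th}[{\cite[Theorem 3.3.3]{Ara12}}]\label{Th:main}
A finitely strongly generated vertex algebra $V$ is $C_2$-cofinite if
and only if it is lisse.
\end{Th}
\begin{proof}
If $A_V$ is zero-dimensional, so is its quotient $R_V$. Being finitely
generated, $R_V$ is then finite-dimensional.

Conversely, let $R_V\cong A_V^0$ be finite-dimensional, and let
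$a\in V$. Then $f(a_0)=0$ for some polynomial
$f(t)=\prod_i(t-\lambda_i)$ with $\lambda_i\in\C$. By \eqref{eq:T} and
$Tb=b[1]\1$, the operator $T$ maps $F^pV$ into $F^{p+1}V$. So it induces
an operator on $\gr V$ with
\begin{align}
 [T,a_n]=(n+1)a_{n+1}.
 \label{eq:grT}
\end{align}
Hence the series $\hat a(z)=\sum_{n\geq 0}a_nz^n$ equals
$e^{zT}a_0e^{-zT}$, and
\begin{align*}
 \prod_i\bigl(\hat a(z)-\lambda_i\bigr)=e^{zT}f(a_0)e^{-zT}=0.
\end{align*}
Let $\p$ be a prime ideal of $A_V$. Since $(A_V/\p)[[z]]$ is a domain,
one of the factors vanishes in it. Thus every $a_n$ is a scalar modulo
$\p$. Therefore $A_V/\p=\C$, and $\p$ is maximal.
\end{proof}

\begin{Rem}
The proof shows that every prime contains all $a_n$ with $n\geq 1$, so
that $SS(V)$ is a finite set. With $A_M^0$ in place of $R_V$, it applies
to any finitely strongly generated module $M$ for which $\gr M$ carries
an operator satisfying \eqref{eq:grT}.
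\end{Rem}

\subsection{Translation operators on modules}
The rest of the note concerns modules for which $\gr M$ may have no such
operator. We adopt the standing hypotheses of \cite{Ara12}. Namely, $V$
is graded by weights in $\frac{1}{r_0}\Z_{\geq 0}$ for a positive integer
$r_0$, and $M$ is graded by weights lying in finitely many sets
$d+\frac{1}{r_0}\Z_{\geq 0}$ with $d\in\C$. If $a$ has weight
$\Delta_a$, then $a[n]$ raises weights by $\Delta_a+n$, and $a_{(j)}b$
has weight $\Delta_a+\Delta_b-j-1$. We take the elements of $S$ to be
homogeneous.

A {\em translation operator} on $M$ is an operator $T$ that raises
weights by one and satisfies \eqref{eq:T}. If $V$ has a conformal vector
$\omega$, then $\omega_{(0)}$ is a translation operator on every module.
The difficulty is that $T$ need not map $F^pM$ into $F^{p+1}M$. We show
that for a $C_2$-cofinite module it nearly does so on average
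(Corollary \ref{Co:T}).

Fix $\sigma\geq 0$. For homogeneous $a$, call $n-\sigma\Delta_a$ the
{\em excess} of $a[n]$. Let $K_\sigma\subset M$ be the sum of the images
of all modes of positive excess, so that $K_0=C_2(M)$. The parameter
$\sigma$ is analogous to the depth in the filtrations of Moy and Prasad
\cite{MoyPra94}. The case $\sigma=0$ of the next lemma is
\cite[Lemma 3.1.4]{Ara12}, and similar computations appear in
\cite[\S 3]{Li05}.

\begin{Lem}\label{Lem:generators}
The space $K_\sigma$ is the sum of the spaces $x[n]M$ with $x\in S$ and
$n>\sigma\Delta_x$.
\end{Lem}
\begin{proof}
Let $K$ be this sum. We show that $a[n]M\subset K$ for every monomial
$a$ of the form \eqref{eq:monomial} and every $n>\sigma\Delta_a$, by
induction on the weight of $a$ and then on its length. If $a=\1$, then
$a[n]=0$. Otherwise $a=u[0]b$, where $u=T^kx/k!$ with $x\in S$, and $b$
is a shorter monomial with $\Delta_b\leq\Delta_a$. The claim holds for
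$b$ by induction, and for $u$ because $u[i]$ is a multiple of $x[i+k]$.
The formula for a normally ordered product gives
\begin{align*}
 a[n]=\sum_{i\geq 0}u[i]\,b_{(i-n-1)}+\sum_{i\geq 0}b[n+1+i]\,u_{(i)}.
\end{align*}
The terms of the second sum map $M$ into $K$, as do the terms of the
first with $i>\sigma\Delta_u$. In the remaining terms
$n-i>\sigma\Delta_b\geq 0$, and by \eqref{eq:comm} they equal
\begin{align*}
 u[i]\,b[n-i]=b[n-i]\,u[i]
 +\sum_{j\geq 0}\binom{-i-1}{j}(u_{(j)}b)[n+j+1].
\end{align*}
These also map $M$ into $K$, because $u_{(j)}b$ has smaller weight
than $a$.
\end{proof}

The next proof rests on the vanishing of the trace of a commutator, as
does Gabber's proof of his involutivity theorem \cite{Gab81}. That
theorem itself is not used.

\begin{Pro}\label{Pro:trace}
Let $M$ be a $C_2$-cofinite module with a translation operator $T$. Then
$M/K_\sigma$ is finite-dimensional for every $\sigma\geq 0$.
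\end{Pro}
\begin{proof}
Choose an integer $q>0$ such that $q/\Delta_x\in\Z$ for all $x\in S$ of
positive weight. As $K_\sigma$ decreases with $\sigma$, we may assume
that $\sigma\in\frac1q\Z$ and use induction. The case $\sigma=0$ is the
hypothesis.

Let $\sigma>0$ and $N=M/K_\sigma$. Let $y_1,\dots,y_s$ be the modes
$x[n]$ with $x\in S$ and $n=\sigma\Delta_x>0$. By
Lemma \ref{Lem:generators},
\begin{align}
 K_{\sigma-1/q}=K_\sigma+y_1M+\dots+y_sM.
 \label{eq:step}
\end{align}

By \eqref{eq:comm}, the commutator of two modes of excesses $e$ and $e'$
is a combination of modes of excess at least $e+e'+1+\sigma$. By
\eqref{eq:T}, taking the commutator with $T$ raises the excess by one.
So if $D$ is either $T$ or a mode of excess $\geq -1$, then the
commutator of $D$ with a mode of excess $\geq 0$ is a combination of
modes of positive excess. Hence every such $D$ preserves $K_\sigma$, and
commutes on $N$ with $y_1,\dots,y_s$.

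In particular $N$ is a module over the polynomial ring
$P=\C[y_1,\dots,y_s]$. The quotient $N/\sum_l y_lN$ is
finite-dimensional by \eqref{eq:step} and the induction hypothesis.
Since each $y_l$ raises weights, the graded Nakayama lemma shows that
$N$ is finitely generated over $P$.

Let $\m$ be a maximal ideal of $P$ in the support of $N$. Then $N/\m N$
is nonzero and finite-dimensional, and each $y_l=x[n]$ acts on it as a
scalar. The operators $T$ and $x[n-1]$ also act on it, the latter having
excess $-1$, and
\begin{align*}
 n\,y_l=\bigl[T,x[n-1]\bigr].
\end{align*}
Taking traces, we see that the scalar is zero. Thus the finitely
generated $P$-module $N$ is supported at the origin, and so it is
finite-dimensional.
\end{proof}

\begin{Co}\label{Co:T}
Let $M$ be as in Proposition \ref{Pro:trace}, and let $0<\theta<1$.
There is a constant $c$ such that
\begin{align*}
 T^iF^pM\subset F^{p+\theta i-c}M\qquad
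 \text{for all } i\in\Z_{\geq 0},\ p\in\R.
\end{align*}
\end{Co}
\begin{proof}
Put $\sigma=\theta/(1-\theta)$, and choose a finite-dimensional graded
subspace $U$ with $M=U+K_\sigma$. By induction on the weight, $M$ is
spanned by products of modes of positive excess applied to homogeneous
vectors of $U$. A mode $a[n]$ of positive excess satisfies
$n\geq\theta(\Delta_a+n)$. So such a product, if it raises weights by
$w$, maps $U$ into $F^{\theta w}M$.

Choose $c\geq 0$ such that $\operatorname{Re}(d'-d)\leq c$ for all
weights $d'$ of $U$ and $d$ of $M$. To reach a weight of $T^iM$ from $U$
one needs $w\geq i-c$. Hence $T^iM\subset F^{\theta i-c}M$.

By \eqref{eq:T}, the operator $T^i$ sends the vector \eqref{eq:F} to a
combination of vectors
\begin{align*}
 a^1[n_1+i_1]\cdots a^r[n_r+i_r]\,T^{i_0}m,\qquad i_0+i_1+\dots+i_r=i.
\end{align*}
Each of these lies in
$F^{p+(i-i_0)+\theta i_0-c}M\subset F^{p+\theta i-c}M$.
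\end{proof}

\subsection{Lisse modules}
We can now repeat the proof of Theorem \ref{Th:main}, conjugating on $M$
rather than on $\gr M$.

\begin{Th}\label{Th:modules}
Let $M$ be a finitely strongly generated $V$-module. Assume that $V$ is
conformal or, more generally, that $M$ has a translation operator. Then
$M$ is $C_2$-cofinite if and only if it is lisse.
\end{Th}
\begin{proof}
If $A_M$ is zero-dimensional, then its finitely generated quotient
$A_M^0$ is finite-dimensional. Hence so is the finitely generated
$A_M^0$-module $M/C_2(M)$.

Conversely, let $M$ be $C_2$-cofinite, let $a\in V$, and let $\p$ be a
prime ideal of $A_M$. By Lemma \ref{Lem:A}, $f(a_0)=0$ for some nonzero
polynomial $f$. This means that $g=f(a[0])$ maps each $F^pM$ into
$F^{p+1}M$. As in Theorem \ref{Th:main}, it suffices to show that
$f(\hat a(z))$ vanishes in $(A_M/\p)[[z]]$.

Suppose instead that it has finite order $\nu$ in $z$. Choose
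$0<\theta<1$ with $(1-\theta)\nu<1$, take $c$ as in
Corollary \ref{Co:T}, and choose an integer $k>0$ so large that
\begin{align*}
 k+\theta k\nu-2c>k\nu .
\end{align*}
In $(\End M)[[z]]$ we have
\begin{align*}
 f\Bigl(\sum_{n\geq 0}a[n]z^n\Bigr)^k=e^{zT}g^ke^{-zT}.
\end{align*}
The coefficient of $z^{k\nu}$ is a combination of the operators
$T^ig^kT^j$ with $i+j=k\nu$. For $p\in\Z$, these map $F^pM$ into
$F^{p+k+\theta k\nu-2c}M\subset F^{p+k\nu+1}M$. So the coefficient of
$z^{k\nu}$ in $f(\hat a(z))^k$ is zero. But this series has order exactly
$k\nu$ over the domain $A_M/\p$, which is a contradiction.
\end{proof}

\begin{Rem}
The translation operator cannot be dispensed with. Let $V$ be the
commutative vertex algebra $\C[x,Tx,T^2x,\dots]$ with $\Delta_x=1$, and
let $M=V/xV$. Then $M/C_2(M)=\C$, whereas
$A_M\cong\C[Tx,T^2x,\dots]$.
\end{Rem}

\subsection{Example: $\widehat{\mathfrak{sl}}_2$ at level one}
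\label{sub:example}
We show that an operator satisfying \eqref{eq:grT} need not exist on
$\gr M$, even when $V$ is conformal.

Let $V=L(\Lambda_0)$ be the simple affine vertex algebra of
$\mathfrak{sl}_2$ at level one, and let $M=L(\Lambda_1)$. Let $e$ and $h$
be the standard positive root vector and coroot in
$\mathfrak{sl}_2=V_1$. In the Frenkel--Kac realization \cite{FreKac80},
\begin{align*}
 M=\bigoplus_{r\text{ odd}}\C\bigl[h[0],h[1],\dots\bigr]v_r,
\end{align*}
where each summand is free of rank one, and $v_r$ has weight $r^2/4$ and
$h_{(0)}$-eigenvalue $r$. With $v_{\pm 1}$ suitably normalized,
\begin{align*}
 e(z)v_{-1}=z^{-1}\exp\Bigl(\sum_{n\geq 1}h[n-1]\frac{z^n}{n}\Bigr)v_1 .
\end{align*}
The coefficients of $z$ and $z^2$ give
\begin{align}
 2\,e[1]v_{-1}&=\bigl(h[0]^2+h[1]\bigr)v_1,\label{eq:ex1}\\
 6\,e[2]v_{-1}&=\bigl(h[0]^3+3h[0]h[1]+2h[2]\bigr)v_1.\label{eq:ex2}
\end{align}

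By \eqref{eq:ex1} we have $h[0]^2v_1\in F^1M$, and by symmetry
$h[0]^2v_{-1}\in F^1M$. The vectors $v_{\pm1}$ generate $M$ under the
modes, so their classes generate $\gr M$ over $A_M$. Hence $h_0^2=0$.

On the other hand, $V_0=\C\1$, and a mode $a[n]$ with $\Delta_a>0$ raises
weights by at least $n+1$. So the part of $F^2M$ of weight $\frac14+3$ is
spanned by the vectors $x[2]v_{\pm 1}$ with $x\in\mathfrak{sl}_2$. Its
subspace of $h_{(0)}$-eigenvalue $1$ is spanned by $h[2]v_1$ and
$e[2]v_{-1}$. By \eqref{eq:ex2}, this subspace does not contain
$h[0]h[1]v_1$. Hence $h_0h_1\neq 0$.

An operator satisfying \eqref{eq:grT} would give
$2h_0h_1=[T,h_0^2]=0$. Thus $\gr M$ has no such operator, and its
annihilator in $\gr V$ is not a differential ideal.

\begin{thebibliography}{MP94}

\bibitem[A12]{Ara12}
T.~Arakawa,
{\em A remark on the $C_2$-cofiniteness condition on vertex algebras},
Math. Z. {\bf 270} (2012), 559--575; arXiv:1004.1492.

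\bibitem[A17]{Ara17}
T.~Arakawa,
{\em Introduction to W-algebras and their representation theory},
in: Perspectives in Lie Theory, Springer INdAM Ser. {\bf 19}, Springer,
2017, 179--250; arXiv:1605.00138.

\bibitem[AL18]{AraLin18}
T.~Arakawa and A.~R.~Linshaw,
{\em Singular support of a vertex algebra and the arc space of its
associated scheme}, arXiv:1804.01287.

\bibitem[BFM]{BFM}
A.~Beilinson, B.~Feigin and B.~Mazur,
{\em Introduction to algebraic field theory on curves}, preprint.

\bibitem[FK80]{FreKac80}
I.~B.~Frenkel and V.~G.~Kac,
{\em Basic representations of affine Lie algebras and dual resonance
models}, Invent. Math. {\bf 62} (1980), 23--66.

\bibitem[G81]{Gab81}
O.~Gabber,
{\em The integrability of the characteristic variety},
Amer. J. Math. {\bf 103} (1981), 445--468.

\bibitem[J35]{Jac35}
N.~Jacobson,
{\em Rational methods in the theory of Lie algebras},
Ann. of Math. (2) {\bf 36} (1935), 875--881.

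\bibitem[LL04]{LepLi04}
J.~Lepowsky and H.~Li,
{\em Introduction to vertex operator algebras and their representations},
Progr. Math. {\bf 227}, Birkh\"auser, 2004.

\bibitem[L05]{Li05}
H.~Li,
{\em Abelianizing vertex algebras},
Comm. Math. Phys. {\bf 259} (2005), 391--411; arXiv:math/0409140.

\bibitem[MP94]{MoyPra94}
A.~Moy and G.~Prasad,
{\em Unrefined minimal $K$-types for $p$-adic groups},
Invent. Math. {\bf 116} (1994), 393--408.

\bibitem[SW55]{SinWer55}
I.~M.~Singer and J.~Wermer,
{\em Derivations on commutative normed algebras},
Math. Ann. {\bf 129} (1955), 260--264.

\bibitem[Z96]{Zhu96}
Y.~Zhu,
{\em Modular invariance of characters of vertex operator algebras},
J. Amer. Math. Soc. {\bf 9} (1996), 237--302.

\end{thebibliography}

\end{document}
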